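\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathbb{S}^3}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\tg}{\widetilde{G}_{m,k}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[The Willmore problem with Lawson symmetry]
{A short solution of the Willmore problem for surfaces with Lawson symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kusner, L\"u and Wang showed that the Lawson surface $\xi_{m,k}\subset\s$ is the
unique minimizer of the Willmore energy among embedded surfaces of genus $mk$
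invariant under any of three groups of order $4(m+1)(k+1)$, and that its energy
exceeds that of $\xi_{mk,1}$ when $m\ge k\ge2$. We give a short proof of both
statements. The first comes from asking which symmetries exchange the two sides
of the surface. The second comes from slicing the Lawson disk and stretching it
onto the tile of the Clifford torus.
\end{abstract}

\maketitle

\section{Introduction}

The Willmore Problem asks which closed surfaces $M\subset\s$ of a given genus
have the least M\"obius-invariant \cite{Weiner} energy
\[W(M)=\int_M(1+H^2),\]
where $H$ is the average of the principal curvatures. Round spheres are the
answer in genus $0$. In genus $1$ the answer is the Clifford torus, as Ros
\cite{Ros} proved for antipodally symmetric tori and Marques and Neves \cite{MN}
proved in general. Minimizers exist in every genus \cite{Simon,BK}, and Kusner
\cite{Kusner} conjectured that in genus $g$ they are the M\"obius images of
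Lawson's \cite{Lawson} minimal surface $\xi_{g,1}$; see \cite{KW} for a recent
account.

Two results single out the Lawson surfaces $\xi_{m,k}$ by their genus and
symmetry.
\begin{itemize}
\item Kapouleas and Wiygul \cite{KaW2} proved that a closed embedded
\emph{minimal} surface with the genus and the symmetries of $\xi_{m,k}$ is
congruent to it. Their proof ends with the uniqueness of the disk from which
$\xi_{m,k}$ is built.
\item Kusner, L\"u and Wang \cite{KLW} proved Theorem~\ref{th} below, where the
competitors need not be minimal and have only half as many symmetries. They show
that a competitor contains the great circles of Lawson's construction, and then
compare it with the Plateau solution. To find the circles, they study how the
quotient surface meets several circles and an auxiliary sphere in a
$3$-orbifold. For the comparison of $\xi_{m,k}$ with $\xi_{mk,1}$ they refer to
separate work of Kusner and Wang, outlined in \cite[Remark~4.1]{KLW}.
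\end{itemize}
The central question is therefore:
\begin{center}
\emph{Why must a symmetric surface of genus $mk$ contain Lawson's circles?}
\end{center}
Our answer is that a halfturn exchanging the two sides of a surface has its axis
on the surface, and that counting the points of the surface on two great circles
produces such a halfturn. Together with a direct area estimate, this gives a
short proof of the whole of \cite[Theorem~1.1]{KLW}.

\begin{theorem}\label{th}
Let $m\ge k\ge1$, and let $G$ be conjugate in the M\"obius group of $\s$ to one
of the groups $\tg$, $G^P_{m,k}$, $G^Q_{m,k}$ defined in \eqref{eq-groups}.
Every closed embedded $G$-invariant surface $M\subset\s$ of genus $mk$ satisfies
\[W(M)\ge W(\xi_{m,k})=\area(\xi_{m,k})\ge W(\xi_{mk,1})=\area(\xi_{mk,1}).\]
The first inequality is an equality exactly when $M$ is a M\"obius image of
$\xi_{m,k}$, and the second exactly when $k=1$.
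\end{theorem}

\noindent
Throughout, surfaces are smooth and connected, $m\ge k\ge1$, and
\[p=m+1,\qquad q=k+1.\]
We keep from \cite{KLW} the plan of finding the circles and then applying
Plateau's problem, as well as the use of the Riemann--Hurwitz formula, but we use
none of the results of that paper. Apart from classical facts, we quote only
Lawson's construction, the uniqueness of his disk (for the equality case), and
Ros's theorem (for $m=k=1$). The proof in \cite{KLW} needs the same three inputs,
with \cite{MN} in place of \cite{Ros}.

\medskip
\noindent\textbf{Plan of the paper.}
Section~2 recalls $\xi_{m,k}$ and the three groups. Section~3 shows that a
symmetric competitor contains Lawson's circles. Section~4 deduces the first
inequality of Theorem~\ref{th} and its equality case. Section~5 proves the second
inequality.

\section{The Lawson surface $\xi_{m,k}$ and its symmetries}

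\subsection{Construction of $\xi_{m,k}$}
Write $\s=\{(z,w)\in\C^2:|z|^2+|w|^2=1\}$. On the great circles $\gamma=\{z=0\}$
and $\gamma^\perp=\{w=0\}$ mark the points
\[P_j=(0,e^{ij\pi/q}),\quad j\in\Z_{2q},\qquad
  Q_l=(e^{il\pi/p},0),\quad l\in\Z_{2p}.\]
Let $\gamma_{j,l}$ be the great circle through $P_j$ and $Q_l$. The union
\[\Lambda=\bigcup_{j,l}\gamma_{j,l}\]
is a complete bipartite graph, with $2p+2q$ vertices and with the $4pq$ quarter
circles $P_jQ_l$ as edges. Let $\Gamma_{j,l}\subset\Lambda$ be the quadrilateral
$P_jQ_lP_{j+1}Q_{l+1}$, and let the \emph{tile} $\TT_{j,l}$ be its convex hull.
These quadrilaterals are all congruent. We use the following two facts.
\begin{enumerate}
\item[(L)] (Lawson \cite[\S\S4, 6]{Lawson}.) There is an embedded minimal disk
$\delta_{j,l}\subset\TT_{j,l}$ of least area among all Lipschitz disks in $\s$
spanning $\Gamma_{j,l}$. The $2pq$ congruent disks with $j+l$ even form the closed
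embedded minimal surface $\xi_{m,k}$ of genus $mk$. The surface $\xi_{1,1}$ is the
Clifford torus, of area $2\pi^2$.
\item[(U)] (Kapouleas--Wiygul \cite[Theorem~3.1]{KaW2}.) If $mk>1$, then
$\delta_{j,l}$ is the only compact connected minimal surface in $\TT_{j,l}$ with
boundary $\Gamma_{j,l}$.
\end{enumerate}
In (L) the least area is the same in $\s$ as in the tile, since the reflections in
the faces of the tile fold $\s$ onto it by a piecewise isometry.

\subsection{Symmetries of $\xi_{m,k}$}
Put
\[a(z,w)=(e^{2\pi i/p}z,w),\qquad b(z,w)=(z,e^{2\pi i/q}w),\qquad
  \tau(z,w)=(\bar z,\bar w).\]
The rotations $a$ and $b$ commute and have axes $\gamma$ and $\gamma^\perp$. The
halfturn about $\gamma_{j,l}$ is $a^lb^j\tau$. Each of the three groups of
\cite{KLW} has the form $\la a,b,\tau,\sigma\ra$, with $\sigma$ as follows:
\begin{equation}\label{eq-groups}
\renewcommand{\arraystretch}{1.3}
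\begin{array}{c|c|c|c}
\text{group}&\sigma(z,w)&\text{type of }\sigma&\sigma\tau(z,w)\\ \hline
\tg&(e^{i\pi/p}\bar z,\,e^{i\pi/q}\bar w)&\text{halfturn}
   &(e^{i\pi/p}z,\,e^{i\pi/q}w)\\
G^P_{m,k}&(z,\,e^{i\pi/q}\bar w)&\text{reflection}&(\bar z,\,e^{i\pi/q}w)\\
G^Q_{m,k}&(e^{i\pi/p}\bar z,\,w)&\text{reflection}&(e^{i\pi/p}z,\,\bar w)
\end{array}
\end{equation}
All three are groups of symmetries of $\xi_{m,k}$.

\subsection{The two sides of a symmetric surface}
A closed embedded surface $M$ divides $\s$ into two components, its \emph{sides}.
An isometry $f$ of $\s$ with $f(M)=M$ either preserves or exchanges them. We need
three elementary observations.
\begin{enumerate}
\item[(S1)] If $f$ exchanges the sides, then all its fixed points lie on $M$.
\item[(S2)] If $f\in SO(4)$ preserves the sides, then it preserves the unit normal
and the orientation of $M$.
\item[(S3)] Suppose $M$ meets a great circle transversally in exactly $2n>0$
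points, and $f$ turns this circle along itself through the angle $j\pi/n$. Then
$f$ exchanges the sides if and only if $j$ is odd.
\end{enumerate}
For (S3), note that $f$ advances the $2n$ points by some number $s$ of steps in
their cyclic order. The $2n$ arcs from these points to their images cover the
circle $s$ times, so the angle is $s\pi/n$ and $s\equiv j\pmod{2n}$. The arcs
between consecutive points lie alternately in the two sides, and the claim follows.

\section{Embedded symmetric surfaces contain Lawson's circles}

In this section $M\subset\s$ is a closed embedded surface of genus $mk>1$. In
particular $p\ge3$.

\begin{theorem}\label{thm-circles}
If $M$ is invariant under one of the groups \eqref{eq-groups}, then a rotated copy
of $M$ contains $\Lambda$.
\end{theorem}

We first count the points of $M$ on the two axes.

\begin{lemma}\label{lem-count}
If $M$ is invariant under $a$ and $b$, then both preserve its sides, and $M$ meets
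$\gamma$ and $\gamma^\perp$ transversally in exactly $2q$ and $2p$ points,
respectively.
\end{lemma}

\begin{proof}
Since $a$ has order at least $3$, the only $a$-invariant tangent plane at a point
of $\gamma$ is the plane normal to $\gamma$. So $M$ meets $\gamma$ transversally,
in an even number $2n$ of points. By (S1) and (S2), $a$ preserves the sides and the
orientation of $M$. If $h$ is the genus of $M/\la a\ra$, the Riemann--Hurwitz
formula reads $2-2mk=p(2-2h)-2nm$, that is,
\[ph=m(q-n).\]
As $m$ and $p$ are coprime, $q-n$ is a nonnegative multiple of $p$. Since $q\le p$,
either $n=q$ and $h=0$, or else $n=0$ and $q=p$.

When $q=p$, the same alternative holds for $b$ and $\gamma^\perp$. Moreover $M$
cannot miss both circles. Otherwise $\la a,b\ra$ would act freely on $M$, and the
quotient would be a closed orientable surface with Euler number
$(2-2m^2)/(m+1)^2$, which lies strictly between $-2$ and $0$. So, after
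interchanging $z$ and $w$ if necessary when $q=p$, we have $n=q$ and $h=0$.

Now $b$ turns $\gamma$ through $2\pi/q$, so it preserves the sides by (S3). It
therefore induces an automorphism of finite order of the Riemann sphere
$M/\la a\ra$. The $a$-orbit of $(z,w)$ is fixed by $b$ exactly when $w=0$. Hence
this automorphism is not the identity, and it has exactly two fixed points. Thus
$M\cap\gamma^\perp$ consists of two $a$-orbits, that is, of $2p$ points. At each of
them $b$ fixes the unit normal of $M$, which must then be tangent to
$\gamma^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-circles}]
By \eqref{eq-groups}, $\sigma\tau$ turns $\gamma$ through $\pi/q$ or turns
$\gamma^\perp$ through $\pi/p$. By Lemma~\ref{lem-count} and (S3), it exchanges the
sides of $M$. So one of $\tau$ and $\sigma$ exchanges the sides.

If $\tau$ does, then so does every halfturn $a^lb^j\tau$, and $\Lambda\subset M$ by
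(S1).

If $\sigma$ does, then it is not a reflection, by (S1), because $M$ contains no
great sphere. So the group is $\tg$, and $\sigma=\rho\tau\rho^{-1}$ for the rotation
$\rho(z,w)=(e^{i\pi/(2p)}z,e^{i\pi/(2q)}w)$. Since $\rho$ commutes with $a$ and $b$,
the previous case applies to $\rho^{-1}(M)$.
\end{proof}

\section{The $W$-minimizing symmetric surface}

Once the circles are found, symmetry is no longer needed. The count below is the
classical one that bounds the genus of a complete bipartite graph (see
\cite{Ringel}).

\begin{proposition}\label{prop-area}
If a closed embedded surface $M\subset\s$ of genus $mk>1$ contains $\Lambda$, then
$\area(M)\ge\area(\xi_{m,k})$, with equality only if $M$ is congruent to
$\xi_{m,k}$.
\end{proposition}

\begin{proof}
Cut $M$ along $\Lambda$ into faces $F_1,\dots,F_N$. Each face has nonempty
boundary, so $\chi(F_i)\le1$, with equality only for a disk. Each boundary curve is
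a closed edge path without backtracking in a simple bipartite graph, so it has at
least four edges. Every edge is used twice, whence $N\le2pq$. On the other hand,
\[\sum_{i=1}^N\chi(F_i)=\chi(M)-\chi(\Lambda)=(2-2mk)-(2p+2q-4pq)=2pq.\]
So there are exactly $2pq$ faces, and each is a disk bounded by a $4$-cycle
$P_jQ_lP_{j'}Q_{l'}$. The edges at $P_j$ leave in the directions
$Q_0,Q_1,\dots,Q_{2p-1}$, which lie in this cyclic order in
$T_{P_j}M=\C\times\{0\}$. Hence $l'=l\pm1$, and likewise $j'=j\pm1$. Thus every face
spans one of the quadrilaterals $\Gamma_{j,l}$, and (L) gives
\[\area(M)\ge2pq\,\area(\delta_{0,0})=\area(\xi_{m,k}).\]

If equality holds, every face is a least-area disk, hence minimal and stable. We
check that a face $F$ spanning $\Gamma_{j,l}$ lies in $\TT_{j,l}$. Let $\ell$ be a
linear function on $\R^4$ that is nonnegative on $\TT_{j,l}$. Then $u=\min(\ell,0)$
vanishes on $\partial F$, and $\Delta\ell=-2\ell$ on $F$. With $A$ the second
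fundamental form, stability gives
\[0\le\int_F|\nabla u|^2-(2+|A|^2)u^2=-\int_F|A|^2u^2.\]
If $u\not\equiv0$, then $A$ vanishes on an open set, and by analyticity $F$ lies in
a great sphere. This is impossible, since the vertices of $\Gamma_{j,l}$ span
$\R^4$. So $F\subset\TT_{j,l}$, and $F=\delta_{j,l}$ by (U). The minimal surface $M$
now shares an open set with a rotated copy of $\xi_{m,k}$, and by analyticity the two
coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th}]
Since $W$ is M\"obius invariant, we may assume that $G$ is one of the groups
\eqref{eq-groups}.

If $m=k=1$, then $M$ is a torus invariant under the antipodal map $ab$. By Ros's
theorem \cite{Ros}, which is also a special case of \cite[Theorem~A]{MN}, such a
torus has $W\ge2\pi^2$, with equality only if it is a M\"obius image of the Clifford
torus $\xi_{1,1}$.

If $mk>1$, then Theorem~\ref{thm-circles} and Proposition~\ref{prop-area} give
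\[W(M)\ge\area(M)\ge\area(\xi_{m,k})=W(\xi_{m,k}),\]
and equality forces $M$ to be congruent to $\xi_{m,k}$. Conversely, all M\"obius
images of $\xi_{m,k}$ have the same energy.

The second inequality is an identity when $k=1$. When $k\ge2$ it holds strictly, by
Theorem~\ref{thm-8pi} below.
\end{proof}

\section{Areas of Lawson surfaces of the same genus}

\begin{theorem}\label{thm-8pi}
If $g\ge1$ and $m\ge k\ge2$, then $\area(\xi_{g,1})\le8\pi<\area(\xi_{m,k})$.
\end{theorem}

The upper bound is Kusner's \cite{Kusner}. Playing it against a lower bound obtained
by interpolation is the strategy of \cite[Remark~4.1]{KLW}, where the lower bound is
said to come from rotational projections of graphical pieces of the Lawson disk. We
have not seen the work cited there. The two estimates that we combine need no
graphical property.

Use coordinates $(z,w)=(e^{i\phi}\cos t,\,e^{i\theta}\sin t)$, $0\le t\le\pi/2$, in
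which the metric of $\s$ is
\[dt^2+\cos^2t\,d\phi^2+\sin^2t\,d\theta^2.\]
The tile $\TT_{0,0}$ is given by $0\le\phi\le\pi/p$ and $0\le\theta\le\pi/q$. The
edges of $\Gamma_{0,0}$ are the four $t$-lines over the corners of this rectangle.
Write $\delta=\delta_{0,0}$, and let $\nabla$ be the gradient along $\delta$.

\begin{lemma}\label{lem-two}
If $p,q\ge3$, then
\[2pq\int_\delta|\nabla t|\ge12\pi(2-\sqrt2)
\qquad\text{and}\qquad
2pq\int_\delta\sqrt{1-\tfrac59|\nabla t|^2}\ge2\pi^2.\]
\end{lemma}

\begin{proof}
\emph{Slicing.} For $0<s<\pi/2$, the slice $\TT_{0,0}\cap\{t=s\}$ is a flat rectangle
with sides $\frac\pi p\cos s$ and $\frac\pi q\sin s$. For almost every $s$, the set
$\delta\cap\{t=s\}$ is a compact $1$-manifold in this rectangle whose boundary
consists of the four corners. It contains two disjoint arcs, each joining two
different corners, so its length is at least
\[2\min\Big(\frac\pi p\cos s,\frac\pi q\sin s\Big)
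  \ge\frac{6\pi}{pq}\min(\cos s,\sin s).\]
The first inequality follows from the coarea formula, since
$\int_0^{\pi/2}\min(\cos s,\sin s)\,ds=2-\sqrt2$.

\emph{Stretching.} The Lipschitz map
$\Phi(t,\phi,\theta)=(t,\frac p2\phi,\frac q2\theta)$ carries $\TT_{0,0}$ and
$\Gamma_{0,0}$ onto the tile and quadrilateral of $\xi_{1,1}$. By (L),
$\area(\Phi(\delta))\ge2\pi^2/8$. In the orthonormal frames along the coordinate
lines, $d\Phi=\operatorname{diag}(1,\frac p2,\frac q2)$. If
$(\nu_t,\nu_\phi,\nu_\theta)$ is the unit normal of $\delta$ in this frame, then
$|\nabla t|^2=\nu_\phi^2+\nu_\theta^2$, and the Jacobian of $\Phi|_\delta$ is
\[\frac{pq}4\sqrt{\nu_t^2+\frac4{p^2}\nu_\phi^2+\frac4{q^2}\nu_\theta^2}
  \;\le\;\frac{pq}4\sqrt{1-\tfrac59|\nabla t|^2}.\]
Integrating over $\delta$ gives the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-8pi}]
The geodesic triangles $P_0Q_0Q_1$ and $P_1Q_0Q_1$ have area $\pi/p$ each, and
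together they form a disk spanning $\Gamma_{0,0}$. By (L), every Lawson surface
satisfies $\area(\xi_{m,k})\le2pq\cdot2\pi/p=4\pi q$. For $\xi_{g,1}$ this bound is
$8\pi$.

Now let $p,q\ge3$. The $\R^2$-valued function
$\big(\sqrt{1-\frac59|\nabla t|^2},\ \frac{\sqrt5}3|\nabla t|\big)$ has length $1$, so
its integral over $\delta$ has length at most $\area(\delta)$. By
Lemma~\ref{lem-two},
\[\area(\xi_{m,k})^2\ge(2\pi^2)^2+\tfrac59\big(12\pi(2-\sqrt2)\big)^2
  =\pi^2\big(4\pi^2+80(2-\sqrt2)^2\big).\]
Since $4\pi^2>39$ and $(2-\sqrt2)^2>\frac13$, the right side exceeds
$65\pi^2>(8\pi)^2$.
\end{proof}

\begin{remark}
Stretching also shows that $\area(\xi_{m,k})$ is nondecreasing in each index. For
$2\le p'\le p$ and $2\le q'\le q$, multiplying $\phi$ by $p/p'$ and $\theta$ by $q/q'$
enlarges areas by a factor of at most $pq/(p'q')$, which is the ratio of the numbers
of disks in the two surfaces. For the family $\xi_{g,1}$, strict monotonicity and
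precise values of the area were obtained by loop group methods in \cite{CHHT}.
\end{remark}

\end{document}
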